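\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propalph}{Proposition}
\newtheorem{lemalph}[propalph]{Lemma}
\renewcommand{\thepropalph}{\Alph{propalph}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem*{question*}{Question}

\begin{document}

\title{A non-planar continuum with span zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F15, 54C25; Secondary 54F50}
\keywords{Plane embeddings; span zero; arc-like continuum; tree-like continuum}

\begin{abstract}
We construct a continuum with span zero which cannot be embedded in the plane. This answers a question of Hoehn from 2011. The example is an inverse limit of simple triods, and its non-degenerate proper subcontinua are all arcs. We also obtain $2^{\aleph_0}$ topologically distinct such examples, and a non-degenerate continuum with span zero which has no non-degenerate planar subcontinuum.
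\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the problem of deciding which tree-like continua embed in the plane. By a \emph{continuum} we mean a non-empty compact connected metric space. It is \emph{arc-like} (respectively, \emph{tree-like}) if it is homeomorphic to an inverse limit of arcs (respectively, trees), and \emph{planar} if it embeds in $\mathbb{R}^2$. Bing \cite{bing1951} proved that arc-like continua are planar. The Nadler-Quinn problem asked whether planarity survives when an arc is attached to an arc-like continuum at one point, or equivalently whether each point can be made accessible. Ammerlaan, Anu\v{s}i\'{c} and Hoehn showed that it does, first for simplicial inverse systems \cite{aah-simplicial} and then in general \cite{aah-general}; see \cite{ammerlaan-hoehn, anusic-hoehn} for further embedding theorems. In \cite{aah-general} they emphasize the shortage of methods for settling the planarity of other tree-like continua.

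A natural class to consider next was introduced by Lelek \cite{lelek1964}. A continuum $X$ has \emph{span zero} if every subcontinuum of $X \times X$ whose two projections are equal meets the diagonal. Arc-like continua have span zero, and continua with span zero are tree-like and contain no triods. A continuum with span zero is arc-like, and therefore planar, if it is
\begin{enumerate}
\item hereditarily decomposable, by \cite{bing1951};
\item hereditarily indecomposable, by Hoehn and Oversteegen \cite{hoehn-oversteegen2016}; or
\item an inverse limit of trees with simplicial bonding maps, by Minc \cite{minc1994}.
\end{enumerate}
Hoehn \cite{hoehn2011} solved Lelek's problem by constructing a continuum with span zero which is not arc-like. His example lies in the plane, and in the same paper he asked whether Bing's theorem extends to the whole class.

\begin{question*}[Hoehn \cite{hoehn2011}]
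Is every continuum with span zero planar?
\end{question*}

\noindent Our main result, Theorem~\ref{thm:main}, gives a negative answer. The example is very close to being arc-like: its non-degenerate proper subcontinua are arcs, and shrinking three of these arcs to points makes it arc-like. So, although attaching an arc to an arc-like continuum never destroys planarity, replacing three points by arcs can do so, even when the span remains zero. We deduce that no countable list of forbidden subcontinua characterizes planarity among continua with span zero (Theorem~\ref{thm:many}), and that planarity can fail for every non-degenerate subcontinuum at once (Theorem~\ref{thm:hereditary}).

To keep the span small we let the depth of a fold change by small increments over many repetitions of a pattern. This device is due to Hoehn \cite{hoehn2011}. Here two depths vary independently, and we show that in the plane they would prescribe incompatible orders on a family of parallel arcs. The argument uses a mod~$2$ count of van Kampen type; compare the work of Minc \cite{minc1997} and M.~Skopenkov \cite{skopenkov2003} on approximating maps of graphs by embeddings. The main difficulty is that an embedding need not respect any of the approximating trees. We therefore carry the count by induction through all levels of the inverse system.

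Section~\ref{sec:prelim} collects the known results we need. In Section~\ref{sec:construction} we construct the continuum and show that it has span zero. Section~\ref{sec:ordering} contains ``ordering lemmas'', which extract combinatorial information from a plane embedding, and in Section~\ref{sec:nonplanar} we use them to prove Theorem~\ref{thm:main}. The two further theorems are derived in Section~\ref{sec:further}.

\section{Preliminaries}
\label{sec:prelim}

All maps are continuous. If $X = \varprojlim \langle X_n,f_n \rangle$, where $f_n \colon X_{n+1} \to X_n$, we write $\pi_n \colon X \to X_n$ for the projection, and put $f_1^n = f_1 \circ \cdots \circ f_{n-1}$. It is immediate from the definition that span zero passes to subcontinua and to inverse limits. Known results are labelled with letters. The first three are needed only in Section~\ref{sec:further}.

\begin{propalph}[Davis \cite{davis1984}]
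\label{prop:semispan}
If $X$ has span zero, then every subcontinuum of $X \times X$, one of whose projections contains the other, meets the diagonal.
\end{propalph}

\begin{propalph}[see \cite{oversteegen-tymchatyn1984}]
\label{prop:treelike}
A continuum with span zero is tree-like. In particular its dimension is at most one, and no copy of it separates the plane.
\end{propalph}

\begin{propalph}[Moore \cite{moore1925}]
\label{prop:moore}
The quotient of $\mathbb{R}^2$ by an upper semicontinuous decomposition into non-separating continua is homeomorphic to $\mathbb{R}^2$.
\end{propalph}

A \emph{walk} of length $k$ in a graph is a sequence $a(0),\ldots,a(k)$ of vertices in which each step traverses an edge. Backtracking is allowed. We regard $\{0,\ldots,k\}$ as a path. The next statement is the discrete form of the mountain climbing theorem (see \cite{homma1952}).

\begin{lemalph}
\label{lem:mountain}
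Let $a$ and $b$ be walks of lengths $k$ and $l$ in a non-degenerate path, both going from its first vertex to its last. Then there are walks $\varphi$ from $0$ to $k$ in $\{0,\ldots,k\}$ and $\psi$ from $0$ to $l$ in $\{0,\ldots,l\}$ such that $a \circ \varphi = b \circ \psi$.
\end{lemalph}

\begin{proof}
Consider the pairs $(s,t)$ with $a(s) = b(t)$, and join two of them when both coordinates differ by $1$. The only vertices of odd degree are $(0,0)$ and $(k,l)$, so they lie in the same component.
\end{proof}

\section{The construction}
\label{sec:construction}

Let $T$ be a simple triod with branch point $o$ and legs $L_0,L_1,L_2$ of length $9$, indexed modulo $3$. Denote by $\langle i,r \rangle$ the point of $L_i$ at distance $r$ from $o$. The points $\langle i,1 \rangle$ are the \emph{gates}. They cut $T$ into the \emph{core} $C$ and three \emph{zones} $Z_i$:
\[ C = \{\langle i,r \rangle : i = 0,1,2,\ r \leq 1\}, \qquad Z_i = \{\langle i,r \rangle : 1 \leq r \leq 9\} .\]
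Put $Z = Z_0 \cup Z_1 \cup Z_2$. Each bonding map will be described by a tree whose vertices carry two labels, a \emph{height} and a \emph{depth}.

\begin{defn}
\label{defn:W}
Let $n \geq 1$ and $N = 66n+2$. For $3 \leq h \leq N-2$, the \emph{hill} $H_h$ is a path whose successive vertices have heights
\[ 0,1,\ldots,h-1,h,h-1,\ldots,1,0 .\]
For $h = N-1$ and $h = N$, the hill $H_h$ is a path with heights $0,1,\ldots,h$. The tree $W_n$ consists of three legs issuing from a root of height $0$:
\begin{itemize}
\item leg $0$ is a path with heights $0,-1,\ldots,-6$;
\item leg $1$ consists of $H_3,H_5,\ldots,H_{N-1}$, placed end to end;
\item leg $2$ consists of $H_4,H_6,\ldots,H_N$, placed end to end.
\end{itemize}
Choose points $D_3,\ldots,D_N \in [2,9]^2$ which include all $64$ integer points of this square, and such that $D_h$ and $D_{h+1}$ differ by at most $\frac{1}{n}$ in each coordinate. This is possible because $N-2 \geq 63n+1$. In the hill $H_h$, the vertices of heights $1$ and $2$ receive as depths the first and second coordinates of $D_h$, respectively. The vertex of height $-5$ receives a depth $\omega_n \in \{8,9\}$. Every other vertex has depth $9$.
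\end{defn}

The numbers $\omega_n$ are arbitrary, and play no part until Section~\ref{sec:further}.

The endpoint of leg $i$ has height congruent to $i$ modulo $3$. Identify $W_n$ with $T$ so that leg $i$ becomes $L_i$, and all vertices other than the three endpoints lie in $T \smallsetminus Z$. Let $f_n \colon T \to T$ be a map such that:
\begin{itemize}
\item a vertex of height $h$ and depth $d$ is sent to $\langle h \bmod 3, d \rangle$;
\item each edge is sent homeomorphically onto the arc between the images of its vertices; and
\item $f_n$ is the identity on $Z$.
\end{itemize}
Observe that $f_n$ maps the arc from $o$ to any gate onto $T$. For the rest of the paper,
\[ X = \varprojlim \langle T,f_n \rangle, \qquad E_i = \{(p,p,\ldots) : p \in Z_i\} \subset X \quad (i = 0,1,2) .\]

Call an arc in $T$ \emph{regular} if it is contained in $\{\langle i,r \rangle : 0 < r < 2\}$ for some $i$.

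\begin{lem}
\label{lem:product}
Let $n \geq 1$.
\begin{enumerate}
\item If $J$ is a regular arc, then $\pi_n^{-1}(J)$ is a product $F \times J$, where $F$ is compact and zero-dimensional and $\pi_n$ is the projection to $J$.
\item $f_n^{-1}(C)$ is a disjoint union of regular arcs, one in each edge of $W_n$. Each component of $\pi_n^{-1}(C)$ is mapped by $\pi_n$ homeomorphically onto the arc between two gates, and all three pairs of gates occur.
\end{enumerate}
\end{lem}

\begin{proof}
Since all depths are at least $2$, the image of an edge either contains $J$ or misses it. The set $f_n^{-1}(J)$ contains no vertex and no point $\langle i,r \rangle$ with $r \geq 2$. So it is a finite disjoint union of regular arcs, each mapped homeomorphically onto $J$. Repeating this at all later levels gives (1).

The image of an edge meets $C$ in the arc between two gates, and all three pairs occur along leg $0$. The preimage of this arc in the edge misses $o$ and lies in $C$, so it is regular. Now (2) follows from (1).
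\end{proof}

\begin{lem}
\label{lem:arcs}
Every non-degenerate proper subcontinuum of $X$ is an arc. The continuum obtained from $X$ by shrinking each of $E_0,E_1,E_2$ to a point is arc-like.
\end{lem}

\begin{proof}
Let $Y$ be a proper subcontinuum and $Y_n = \pi_n(Y)$. For large $n$ we have $Y_{n-1} \neq T$, so $Y_n$ does not contain both $o$ and a point of $Z$. Suppose that, for such an $n$, $Y_{n+1}$ contains a vertex of $W_n$ which is not an endpoint. Then $Y_n$ meets $Z$, so it misses $o$, and consequently $Y_{n+1}$ misses $Z$. It follows that each $Y_k$ with $k > n+1$ misses $Z$ and all vertices of $W_{k-1}$. Thus, in any case, $Y_{k+1}$ lies in one edge of $W_k$ for all large $k$. As $f_k$ is one-to-one on each edge, $Y$ is an arc or a point.

Let $T^*$ be $T$ with each zone shrunk to a point. The quotient in the statement is the inverse limit of the induced maps $f_n^* \colon T^* \to T^*$. Consider a map $[-6,N] \to T^*$ which sends each interval $[h,h+1]$, $h \in \mathbb{Z}$, homeomorphically onto the arc from $Z_h$ to $Z_{h+1}$. The map $f_n^*$ factors through it, each vertex being sent first to its height. So the quotient is an inverse limit of arcs.
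\end{proof}

\begin{lem}
\label{lem:span}
$X$ has span zero.
\end{lem}

\begin{proof}
Fix $n$. We move two points $x \in L_1$ and $y \in L_2$ through $W_n$, starting from the root and keeping their heights equal. For $h = 3,\ldots,N-2$ in turn, one point crosses the hill $H_h$, while the other climbs $H_{h+1}$ to height $h$ and comes back the same way. Finally $x$ climbs $H_{N-1}$ to the end of $L_1$, while $y$ climbs $H_N$ to height $N-1$.

Vertices occupied at the same time have depths differing by at most $\frac{1}{n}$. So we may parametrize the motion in such a way that at each moment $f_n(x)$ and $f_n(y)$ either coincide, or lie in one zone at distance at most $\frac{1}{n}$. Let $M \subset L_1 \times L_2$ be the set traced out by $(x,y)$, and let $M^{-1}$ be its reflection in the diagonal $\Delta$ of $T \times T$.

\begin{claim}
\label{claim:meets}
Every continuum $K \subset T \times T$ with equal projections meets $\Delta \cup M \cup M^{-1}$.
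\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:meets}]
In the square $L_1 \times L_2$, the set $M$ joins the corner $(o,o)$ to the side $\{\langle 1,9 \rangle\} \times L_2$. Hence no component of $(L_1 \times L_2) \smallsetminus M$ meets both $L_1 \times \{o\}$ and $\{o\} \times L_2$. Let $V$ be the union of the components which meet $L_1 \times \{o\}$, and $V'$ the union of the others.

For $(x,y) \notin \Delta \cup M \cup M^{-1}$, write $x \prec y$ if $x$ lies on the arc from $\langle 0,9 \rangle$ to $y$, or $(x,y) \in V'$, or $(y,x) \in V$. Exactly one of $x \prec y$ and $y \prec x$ holds, and each defines a relatively closed set. So if the Claim fails, we may assume by symmetry that $y \prec x$ for all $(x,y) \in K$. Choose $(x,y) \in K$ such that $x$ is the point of the common projection nearest to $\langle 0,9 \rangle$. Then $x \prec y$, a contradiction.
\end{proof}

Now let $K \subset X \times X$ be a continuum with equal projections, and apply the Claim to its image under $\pi_{n+1} \times \pi_{n+1}$. Since all bonding maps are the identity on $Z$, we obtain a pair in $K$ whose $k$-th coordinates are within $\frac{1}{n}$ of each other for every $k \leq n$. As $n \to \infty$, these pairs accumulate on a point of the diagonal.
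\end{proof}

\subsection{Links, tips and passages}
\label{sec:links}

We next describe the arcs of $X$ combinatorially. Let $\Sigma$ be the set of $z \in X$ such that $\pi_1(z)$ is a gate. It is compact and zero-dimensional, and each $\pi_n(\Sigma)$ is finite. Let $e_i$ be the unique point of $E_i \cap \Sigma$. By Lemma~\ref{lem:product}(1), a neighborhood of $\Sigma$ is a product $\Sigma \times [\frac12,\frac32]$, the second coordinate of $x$ being the distance from $\pi_1(x)$ to $o$. We call $\{z\} \times [\frac12,\frac32]$ the \emph{strand} through $z$.

An \emph{inner link} is a component of $\pi_1^{-1}(C)$, and an \emph{outer link} is a component of $\pi_1^{-1}(Z)$. Each point of $\Sigma$ lies in one link of each kind. If $u$ is an outer link and $\pi_1(u) = \{\langle i,r \rangle : 1 \leq r \leq d\}$, we say $u$ has \emph{color} $i$ and \emph{depth} $d$.

An \emph{$n$-tip} is a link contained in $\pi_n^{-1}(Z)$. Every $(n+1)$-tip is an $n$-tip. Each $Z_i$ is a component of $(f_1^n)^{-1}(Z)$, so the outer link at $z \in \Sigma$ is an $n$-tip if and only if $\pi_n(z)$ is a gate. For the same reason, a link which is not an $n$-tip lies in $\pi_n^{-1}(C)$.

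The only links which are $n$-tips for all $n$ are $E_0,E_1,E_2$. By Lemma~\ref{lem:product}, every other link is an arc which meets $\Sigma$ exactly in its two \emph{ends}, and it belongs to a product family of links $\pi_k^{-1}(J) = F \times J$, for some $k$ and some regular arc $J$. Let $\tau_{\mathrm{in}}(z)$ and $\tau_{\mathrm{out}}(z)$ be the other ends of the inner and outer links at $z$. These functions are continuous and have no fixed points, on $\Sigma$ and on $\Sigma \smallsetminus \{e_0,e_1,e_2\}$ respectively.

Let $\Gamma$ be the abstract graph whose \emph{vertices} are the links and whose \emph{edges} are the points of $\Sigma$, each edge joining the two links which contain it. A component of $\pi_n^{-1}(C)$, together with the $n$-tips at its two ends, forms a finite path in $\Gamma$, which we call an \emph{$n$-passage}. The following properties come directly from Lemma~\ref{lem:product}(2) and the definition of $f_n$.
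\begin{enumerate}
\item[(P1)] Each edge of $\Gamma$ lies in exactly one $n$-passage. The two end vertices of an $n$-passage are its only $n$-tips, and they have different colors.
\item[(P2)] For $i \neq j$ there is an $n$-passage from color $i$ to color $j$. The successive edges of any two such passages have the same images under $\pi_n$.
\item[(P3)] An $(n+1)$-passage follows a path between two endpoints of $W_n$. It consists of one $n$-passage for each edge of that path. The $n$-tip corresponding to an interior vertex of height $h$ and depth $d$ has color $h \bmod 3$ and depth $d$.
\end{enumerate}

\section{Ordering lemmas}
\label{sec:ordering}

Throughout this section we suppose that $X$ is embedded in $\mathbb{R}^2$.

We first recall how parallel arcs in the plane are ordered. Let $F$ be a compact metric space, let $F \times [a,b]$ be embedded in $\mathbb{R}^2$, and fix $z_0 \in F$ and $a < a' < b' < b$. By the Schoenflies theorem there is an orientation-preserving homeomorphism $\theta$ of $\mathbb{R}^2$ with $\theta(z_0,t) = (t,0)$ for all $t$. For $z$ near $z_0$, the arc $\theta(\{z\} \times [a,b])$ has a subarc crossing the strip $[a',b'] \times \mathbb{R}$, beginning at its last point on the line $\{a'\} \times \mathbb{R}$. These subarcs are disjoint, so they are linearly ordered from bottom to top. The resulting strict order on a neighborhood of $z_0$ is an open relation.

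This order can be recognized without $\theta$. Fix $t \in (a',b')$. For distinct $z,z'$ near $z_0$, take a piece of the straight segment from $(z,t)$ to $(z',t)$ which joins the arcs of $z$ and $z'$ and otherwise misses them. Then $z$ precedes $z'$ exactly when this piece leaves the oriented arc $\{z\} \times [a,b]$ on its left side. Hence, near any given point, the order is independent of the choices made. It is unchanged when $[a,b]$ is replaced by a subinterval, and it is reversed when the orientation of $[a,b]$ is reversed.

Two disjoint pairs in a linearly ordered set \emph{interlace} if exactly one point of the second pair lies between the points of the first.

\begin{lem}
\label{lem:order}
There exist a linear order $<$ on $\Sigma$, inducing its topology, and an integer $m \geq 1$, such that:
\begin{enumerate}
\item each of $\tau_{\mathrm{in}}$ and $\tau_{\mathrm{out}}$ is strictly monotone near every point of its domain; and
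\item if $u$ and $v$ are distinct $m$-tips of color $i$, other than $E_i$, then their ends do not interlace, and if the ends of $u$ lie between the ends of $v$, then $\operatorname{depth}(u) < \operatorname{depth}(v) + 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition $\Sigma$ into finitely many clopen sets, on each of which the strands are ordered as above, and order these sets among themselves arbitrarily. This gives a strict linear order which is an open relation. By compactness it induces the topology of $\Sigma$.

For (1), take a product family $\pi_k^{-1}(J)$ containing the link in question, and enlarge $J$ slightly to a regular arc $J'$ containing $J$ in its interior. Near each end of the link, the order of the arcs of $\pi_k^{-1}(J')$ agrees either with $<$ or with its reverse.

For (2), let $r(x)$ be the distance from $\pi_1(x)$ to $o$. Choose $\theta$ so that $\theta(x) = (r(x),0)$ on the union of $E_i$ and the strand through $e_i$. As $m \to \infty$, the sets $\pi_m^{-1}(Z_i)$ decrease to $E_i$. So for large $m$, the point $\theta(x)$ is within $\frac{1}{10}$ of $(r(x),0)$ whenever $x$ lies on an $m$-tip of color $i$, or on a strand through one of its ends.

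Prolong each such tip along its two strands until its image under $\theta$ reaches the line $\{\frac34\} \times \mathbb{R}$. We get disjoint arcs in the half-plane to the right of this line. For large $m$, their endpoints are arranged along the line according to $<$. By the Jordan curve theorem, the endpoints of two such arcs do not interlace. If the ends of $u$ lie between those of $v$, then the arc for $u$ is enclosed by the arc for $v$ and a segment of the line. Comparing the largest first coordinates on the two arcs gives $\operatorname{depth}(u) \leq \operatorname{depth}(v) + \frac15$.
\end{proof}

Every clopen subset of $\Sigma$ is a finite disjoint union of clopen intervals. By compactness we can therefore fix a partition of $\Sigma$ into finitely many clopen intervals, called \emph{bands}, such that for each band $B$:
\begin{enumerate}
\item[(B1)] $\pi_m$ is constant on $B$;
\item[(B2)] $\tau_{\mathrm{in}}$ is strictly monotone on $B$, and $\tau_{\mathrm{in}}(B)$ lies entirely above or entirely below $B$; and
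\item[(B3)] the same holds for $\tau_{\mathrm{out}}$, unless $\pi_m(B)$ is a gate.
\end{enumerate}
For distinct $z,w \in \Sigma$, let $\chi(z,w) \in \mathbb{Z}/2$ be $1$ if $z < w$ and $0$ otherwise. If $z$ and $w$ lie in different bands, then $\chi(z,w)$ depends only on those bands.

\begin{lem}
\label{lem:local parity}
Let $u$ and $v$ be distinct links of the same kind. Let $z_1,z_2 \in u \cap \Sigma$ and $w_1,w_2 \in v \cap \Sigma$, where $z_1 = z_2$ and $w_1 = w_2$ are allowed. Then the sum
\[ \sum_{j,k \in \{1,2\}} \chi(z_j,w_k) \]
depends only on the kind of the links and on the bands containing $z_1,z_2,w_1,w_2$.
\end{lem}

\begin{proof}
This is clear if no $z_j$ shares a band with a $w_k$. So assume that $z_1$ and $w_1$ lie in a band $B$. The sum is $0$ whenever $z_1 = z_2$ or $w_1 = w_2$. Otherwise it is $1$ exactly when the two pairs interlace. Thus if the links are outer and $\pi_m(B)$ is a gate, the sum is always $0$, by Lemma~\ref{lem:order}(2).

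In the remaining cases, (B2) or (B3) applies to the relevant function $\tau$. We have $z_2 = z_1$ if and only if $z_2 \in B$, and similarly for $w_2$, so the bands determine whether one of the pairs is degenerate. If neither is, then $z_2 = \tau(z_1)$ and $w_2 = \tau(w_1)$. Since $\tau(B)$ lies on one side of $B$, we have $\chi(z_1,w_2) + \chi(z_2,w_1) = 1$. The sum $\chi(z_1,w_1) + \chi(z_2,w_2)$ depends only on whether $\tau$ is increasing or decreasing on $B$.
\end{proof}

\begin{defn}
\label{defn:parallel}
Two walks in $\Gamma$ of the same positive length are \emph{parallel} if they start at links of the same kind, and at every step they traverse edges lying in a common band. Oriented $n$-passages $P$ and $P'$ are \emph{equivalent}, written $P \sim P'$, if there are parallel walks in $P$ and $P'$, each going from the first vertex to the last.
\end{defn}

By Lemma~\ref{lem:mountain}, $\sim$ is an equivalence relation. It is preserved when both orientations are reversed. By (B1), whenever two parallel walks are at outer links, those links have the same color. The proof of the main theorem is an induction on the following statement.
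\begin{enumerate}
\item[($\ast_n$)] Any two parallel walks which both start at $n$-tips are at $n$-tips at exactly the same times.
\end{enumerate}
We write $P^-$ and $P^+$ for the first and last edges of an oriented passage $P$.

\begin{lem}
\label{lem:parity}
Assume \textup{($\ast_n$)}. Let $P \sim P'$ and $Q \sim Q'$ be oriented $n$-passages which all begin with the same color. Suppose that $P$ and $Q$ have no common edge, and likewise $P'$ and $Q'$. Put
\[ \delta^\pm = \chi(P^\pm,Q^\pm) + \chi(P'^\pm,Q'^\pm) .\]
\begin{enumerate}
\item If $P$ and $Q$ end with different colors, then $\delta^- = 0$.
\item If $P$ and $Q$ end with the same color, then $\delta^- = \delta^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose parallel walks $a,a'$ of length $k$ witnessing $P \sim P'$, and parallel walks $b,b'$ of length $l$ witnessing $Q \sim Q'$. By ($\ast_n$), we may shorten them so that they are at $n$-tips only at the start and the finish. Let $z_s,z_s'$ be the $s$-th edges of $a,a'$, and let $w_t,w_t'$ be the $t$-th edges of $b,b'$.

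Consider the integer points $(s,t)$ of $[0,k] \times [0,l]$ with $s+t$ even. These are the points for which $a(s)$ and $b(t)$ are of the same kind. Exactly one diagonal of each unit square $[s-1,s] \times [t-1,t]$ joins two such points. Let $G$ be the graph on these points which contains this diagonal if and only if
\[ \chi(z_s,w_t) \neq \chi(z_s',w_t') .\]
By Lemma~\ref{lem:local parity}, every vertex of $G$ in the interior of the rectangle has even degree.

The displayed condition forces $z_s$ and $w_t$ to lie in the same band. So a walk in $G$ starting from $(0,0)$ yields parallel walks in $P$ and $Q$, starting from $n$-tips. If it reaches the boundary of the rectangle at $(s,t)$, then by ($\ast_n$) both $a(s)$ and $b(t)$ are $n$-tips, and they have the same color. By (P1), either $(s,t) = (0,0)$, or else $(s,t) = (k,l)$ and $P$ and $Q$ end with the same color.

Suppose $\delta^- = 1$. Then $(0,0)$ has degree $1$, so its component has a second vertex of odd degree. This can only be $(k,l)$. Hence $P$ and $Q$ end with the same color, and $\delta^+ = 1$. This proves (1) and one implication in (2). The other follows by reversing all four orientations.
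\end{proof}

\begin{defn}
\label{defn:ramp}
An \emph{$n$-ramp} is a path $R$ in $\Gamma$ made of three consecutive oriented $n$-passages $R_1,R_2,R_3$, whose four $n$-tips have colors $0,1,2,0$ in this order. Its \emph{type} is the pair of depths of its $n$-tips of colors $1$ and $2$. Two $n$-ramps $R$ and $S$ are \emph{equivalent} if $R_j \sim S_j$ for $j = 1,2,3$.
\end{defn}

\begin{lem}
\label{lem:ramps}
Let $n \geq m$ and assume \textup{($\ast_n$)}. Then at most $15$ points of $\{2,\ldots,9\}^2$ occur as types in any one equivalence class of $n$-ramps.
\end{lem}

\begin{proof}
Fix a class. For a ramp $R$ in it, the $n$-tip of color $1$ has ends $R_1^+$ and $R_2^-$. Lemma~\ref{lem:parity}(1), applied to reversed first passages and to second passages, shows that $\chi(R_1^+,S_2^-)$ has the same value $\varepsilon_1$ for all $R,S$ in the class, including $R = S$. In other words, all the points $R_1^+$ lie on one side of all the points $S_2^-$.

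The tips in question are $m$-tips, so their ends do not interlace. Therefore any two of these pairs of ends are nested. When the depths are different integers, Lemma~\ref{lem:order}(2) says that the tip of smaller depth is the inner one. So for ramps $R,S$ in the class with integer types $(r_1,r_2)$ and $(s_1,s_2)$,
\[ r_1 < s_1 \quad \textrm{implies} \quad \chi(R_2^-,S_2^-) = \varepsilon_1 .\]
The same argument at the tips of color $2$ gives a constant $\varepsilon_2$ such that
\[ r_2 < s_2 \quad \textrm{implies} \quad \chi(R_2^+,S_2^+) = \varepsilon_2 .\]

The set $\{2,\ldots,9\}^2$ is covered by $15$ lines of slope $1$, and also by $15$ lines of slope $-1$. So if $16$ of its points occur, then the class contains ramps $R,S$ with $r_1 < s_1$ and $r_2 < s_2$, and ramps $R',S'$ with $r_1' < s_1'$ and $r_2' > s_2'$, all of integer type. For the passages $P = R_2$, $Q = S_2$, $P' = R_2'$, $Q' = S_2'$ we get
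\[ \delta^- = \varepsilon_1 + \varepsilon_1 = 0, \qquad \delta^+ = \varepsilon_2 + (\varepsilon_2 + 1) = 1 .\]
This contradicts Lemma~\ref{lem:parity}(2).
\end{proof}

\section{Non-planarity}
\label{sec:nonplanar}

We now use the shape of the trees $W_n$ to carry out the inductive step.

\begin{lem}
\label{lem:step}
Suppose $X \subset \mathbb{R}^2$, and let $m$ and the bands be as in Section~\ref{sec:ordering}. For each $n \geq m$, \textup{($\ast_n$)} implies \textup{($\ast_{n+1}$)}.
\end{lem}

\begin{proof}
Suppose that ($\ast_n$) holds and ($\ast_{n+1}$) fails. Take a shortest pair of parallel walks which start at $(n+1)$-tips, and such that the first finishes at an $(n+1)$-tip while the second does not. Neither visits an $(n+1)$-tip at an intermediate time. So the first stays in a single $(n+1)$-passage $P$, and the second in a single $(n+1)$-passage $Q$.

By ($\ast_n$), the two walks are at $n$-tips at the same times, with the same colors. Between consecutive such times, either both return to the tips they left, or they cross equivalent $n$-passages. Recording only the crossings and using (P3), we obtain walks $x$ and $y$ in $W_n$. They start at the same endpoint of $W_n$, and their heights are always congruent modulo $3$. Since each step changes the height by $\pm 1$, their heights are always equal. Furthermore:
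\begin{enumerate}
\item[($\dagger$)] edges of $W_n$ traversed simultaneously by $x$ and $y$ correspond to equivalent $n$-passages in $P$ and $Q$, when both are oriented by increasing height.
\end{enumerate}

The walk $x$ finishes at an endpoint of $W_n$ and $y$ does not. The heights $-6$ and $N$ occur once in $W_n$, and $N-1$ occurs twice. So $x$ finishes at the end of $L_1$, and $y$ finishes next to the end of $L_2$.

Discard everything before the last time at which $x$ and $y$ occupy the same vertex $v$. This vertex has two neighbors of equal height, so it has height $0$ or is the top of a hill. From then on the walks stay in the arc $L_1 \cup L_2$, since they could enter $L_0$ only together from the root. Let $I_x$ and $I_y$ be the subarcs which they cover.

A \emph{slope} is a maximal subpath of a hill on which the height is monotone, and its \emph{base} consists of its three lowest edges. Since $v$ is not interior to a slope, the base of every slope lies in $I_x$ or in $I_y$. If the base of a slope $\sigma$ lies in $I_x$, it determines an $n$-ramp $R(x,\sigma)$ in $P$. If it lies in $I_y$, it determines an $n$-ramp $R(y,\sigma)$ in $Q$. For $\sigma \subseteq H_h$ these ramps have type $D_h$. Hence all $64$ points of $\{2,\ldots,9\}^2$ occur among their types.

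\begin{claim}
\label{claim:four}
The ramps $R(x,\sigma)$ and $R(y,\sigma)$ lie in at most four equivalence classes.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:four}]
Suppose $h \leq N-2$ and $H_h \subseteq I_x$. There is an interval of time during which $x$ goes from one foot of $H_h$ to the other, at positive height in between. During this interval $y$ stays in one hill $H_{h'}$, at heights at most $h$. When $x$ is at the top of $H_h$, the walk $y$ is at a different vertex of height $h$, so $h' > h$. Therefore $y$ stays in a single slope $\sigma'$ of $H_{h'}$. By ($\dagger$), for both slopes $\sigma$ of $H_h$, the ramp $R(x,\sigma)$ is equivalent to $R(y,\sigma')$. The same holds with $x$ and $y$ interchanged.

Thus $R(x,\sigma)$ is equivalent to one of our ramps coming from a taller hill, unless the hill of $\sigma$ is $H_{N-1}$ or $H_N$, or is not contained in $I_x$. In each exceptional case, an endpoint of $I_x$ lies at positive height in that hill, and $\sigma$ is its only slope with base in $I_x$. So there are at most two exceptional ramps for $x$, and likewise two for $y$. Passing repeatedly to taller hills, we see that each of our ramps is equivalent to an exceptional one.
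\end{proof}

By Claim~\ref{claim:four}, some equivalence class contains ramps of at least $16$ different integer types. This contradicts Lemma~\ref{lem:ramps}.
\end{proof}

\begin{thm}
\label{thm:main}
The continuum $X$ has span zero and cannot be embedded in the plane. It is an inverse limit of simple triods, all of its non-degenerate proper subcontinua are arcs, and it becomes arc-like when each of the arcs $E_0,E_1,E_2$ is shrunk to a point.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:arcs} and \ref{lem:span}, only non-planarity remains to be proved. Suppose $X \subset \mathbb{R}^2$, and choose $m$ and the bands as in Section~\ref{sec:ordering}. Condition (B1) gives ($\ast_m$). By Lemma~\ref{lem:step}, ($\ast_n$) holds for all $n \geq m$.

The bands are finitely many clopen subsets of $\Sigma$. So there is $n \geq m$ such that any two points of $\Sigma$ with the same $n$-th coordinate lie in the same band. By (P2), the direct traversals of any two $n$-passages from color $i$ to color $j$ are then parallel walks.

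Let $x$ be the walk in $W_n$ which goes directly from the end of $L_2$ to the end of $L_1$. Let $y$ be the walk which stays in $H_N$ and always has the same height as $x$. Take an $(n+1)$-passage from color $2$ to color $1$, and replace each step of $x$ and of $y$ by the direct traversal of the corresponding $n$-passage inside it. This produces two parallel walks in $\Gamma$ starting at the same $(n+1)$-tip. The first finishes at an $(n+1)$-tip and the second does not, contrary to ($\ast_{n+1}$).
\end{proof}

By Bing's theorem $X$ is not arc-like, so Theorem~\ref{thm:main} also contains another proof of Hoehn's negative solution of Lelek's problem.

\section{Further non-planar continua with span zero}
\label{sec:further}

The continuum $X$ is a minimal non-planar continuum, in the sense that all of its proper subcontinua are planar. Varying the parameters $\omega_n$ produces many such examples.

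\begin{thm}
\label{thm:many}
There are $2^{\aleph_0}$ pairwise non-homeomorphic continua with the properties in Theorem~\ref{thm:main}. Consequently, there is no countable family of non-planar continua such that every non-planar continuum with span zero contains a copy of one of them.
\end{thm}

\begin{proof}
Write $X_\omega$ for the continuum built from $\omega = (\omega_n) \in \{8,9\}^{\mathbb{N}}$. Every arc in $X_\omega$ lies in the union of the links of a finite path in $\Gamma$. So the three points $p_i = (\langle i,9 \rangle, \langle i,9 \rangle, \ldots)$ are the only points which are not interior to an arc, and the arc component of $p_0$ is a ray beginning with $E_0$.

Under $\pi_1$, this ray makes a sequence of excursions into the legs of $T$, one for each outer link. Consecutive excursions use different legs. Apart from the initial one, each goes monotonically out to a depth of at least $2$ and monotonically back to $o$. By (P3), the first $n$-tip after $E_0$ has depth $\omega_n$. Its position in the sequence of excursions does not depend on $\omega$.

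Suppose there is a continuum $Y$ with homeomorphisms $g_\omega \colon Y \to X_\omega$ for uncountably many $\omega$. We may assume that $g_\omega^{-1}(p_0)$ is always the same point $p$. The space of maps $Y \to T$ is separable, so there are $\omega \neq \omega'$ for which $\pi_1 \circ g_\omega$ and $\pi_1 \circ g_{\omega'}$ are within $\frac12$ of each other.

Restrict these two maps to the ray starting at $p$. When one of them is at the deepest point of an excursion, the other is at depth at least $\frac32$ in the same leg. From that moment to the deepest point of the latter excursion, both stay in that leg. So the two sequences of excursions correspond bijectively and in order, with depths differing by at most $\frac12$. This forces $\omega = \omega'$, a contradiction.

Thus each homeomorphism type occurs for only countably many $\omega$, which proves the first assertion. The second follows because each $X_\omega$ is its own only non-planar subcontinuum.
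\end{proof}

At the other extreme, we can make all non-degenerate subcontinua non-planar. We use the classical method of condensation of singularities (see e.g.\ \cite{mackowiak1985}), and check that it preserves span zero.

\begin{lem}
\label{lem:insert}
Let $Y$ be a non-degenerate continuum with span zero, and let $A \subset Y$ be non-empty, closed and zero-dimensional. There exist a continuum $Y'$ with span zero and a map $q$ of $Y'$ onto $Y$ such that:
\begin{enumerate}
\item $q^{-1}(y)$ is a copy of $X$ if $y \in A$, and a point otherwise; and
\item if $K \subseteq Y'$ is a continuum and $q(K)$ is non-degenerate, then $K = q^{-1}(q(K))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widehat{X} = X \cup (0,1]$ be a metric compactification of $(0,1]$ with remainder $X$, and let $\rho \colon \widehat{X} \to [0,1]$ be the map which shrinks $X$ to $0$. Using a metric on $Y$ bounded by $1$, put
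\[ Y' = \{(y,w) \in Y \times \widehat{X} : \rho(w) = \operatorname{dist}(y,A)\}, \qquad q(y,w) = y .\]
Then (1) holds. In particular $q$ has connected fibers, so $Y'$ is a continuum.

For (2), let $a \in A \cap q(K)$. By boundary bumping, there are continua $K_j \subseteq K$ whose images contain $a$, are non-degenerate, and have diameters tending to $0$. Since $q(K_j) \not\subseteq A$, the projection of $K_j$ to $\widehat{X}$ contains an interval $(0,\varepsilon)$, and hence contains $X$. Letting $j \to \infty$ gives $\{a\} \times X \subseteq K$.

Now let $K \subseteq Y' \times Y'$ be a continuum with equal projections. As $Y$ has span zero, $K$ meets $F \times F$ for some fiber $F$ of $q$. The fiber $F$ has span zero, so we may assume $K \not\subseteq F \times F$. A component $K_0$ of $K \cap (F \times F)$ is then the intersection of a decreasing sequence of subcontinua of $K$, none of which lies in $F \times F$. By (2), each of them has a projection containing $F$. So one projection of $K_0$ equals $F$, and $K_0$ meets the diagonal by Proposition~\ref{prop:semispan}.
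\end{proof}

\begin{thm}
\label{thm:hereditary}
There is a non-degenerate continuum with span zero, none of whose non-degenerate subcontinua can be embedded in the plane.
\end{thm}

\begin{proof}
Let $Y_1 = [0,1]$, and suppose that continua $Y_1,\ldots,Y_n$ with span zero, and bonding maps between them, have been defined. By Proposition~\ref{prop:treelike}, $Y_n$ has arbitrarily fine finite covers by open sets with zero-dimensional boundaries. The union of the boundaries for a fine enough cover is a closed zero-dimensional set $A_n$, such that every continuum in $Y_n \smallsetminus A_n$ has image of diameter less than $\frac1n$ in each of $Y_1,\ldots,Y_n$. Apply Lemma~\ref{lem:insert} to $Y_n$ and $A_n$ to obtain $q_n \colon Y_{n+1} \to Y_n$. The continuum $Y_\infty = \varprojlim \langle Y_n,q_n \rangle$ is non-degenerate and has span zero.

Let $K$ be a non-degenerate subcontinuum of $Y_\infty$. For large $n$, its projection to $Y_n$ is non-degenerate and meets $A_n$. By Lemma~\ref{lem:insert}(2), $K$ is the full preimage of that projection. So $K$ contains the full preimage $K'$ of a copy of $X$ in $Y_{n+1}$. The projection $K' \to X$ is onto, and its fibers are continua, since all the maps $q_k$ have connected fibers.

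Suppose $K \subset \mathbb{R}^2$. The fibers of $K' \to X$ have span zero, so they do not separate the plane, by Proposition~\ref{prop:treelike}. Together with the points of $\mathbb{R}^2 \smallsetminus K'$ they form an upper semicontinuous decomposition of $\mathbb{R}^2$. By Proposition~\ref{prop:moore}, the quotient is a plane. It contains a copy of $X$, contradicting Theorem~\ref{thm:main}.
\end{proof}

\end{document}
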